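\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\sinit}{\bar{s}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\val}{\mathit{val}}
\newcommand{\pen}{\mathit{pen}}
\newcommand{\go}{\mathit{go}}
\newcommand{\halt}{\mathit{stop}}
\newcommand{\stay}{\mathit{stay}}
\newcommand{\exit}{\mathit{exit}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\reach}[2]{\mathtt{P}_{#1}[\,\mathtt{F}\ #2\,]}
\DeclareMathOperator*{\worst}{worst}
\newcommand{\startpara}[1]{\vskip6pt\noindent{\bf #1.}}

\title{The Exact Complexity of Randomised\\ Permissive Controller Synthesis}
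\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permissive controller synthesis asks for a multi-strategy in a stochastic game that guarantees a quantitative property while paying little penalty for the actions it disallows. For randomised multi-strategies, Dr\"ager, Forejt, Kwiatkowska, Parker and Ujma showed that the problem is NP-hard, square-root-sum-hard and in PSPACE. We prove that it is complete for the existential theory of the reals, for static and dynamic penalties and for lower and upper bounds on reachability probabilities or expected rewards. Hardness already holds for acyclic Markov decision processes with two actions per state, unit penalties and three decisions per path. The number three is sharp: the problem is NP-complete with two decisions per path and in P with one. We then show that an optimally permissive multi-strategy need not exist for dynamic penalties, which answers a question of the same authors. Finally, we prove that a doubly exponential granularity is sufficient, and in general necessary, to approximate the optimal dynamic penalty.
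\end{abstract}

\section{Introduction}

A controller for a system with unreliable components is often obtained by modelling the system as a Markov decision process (MDP) or a stochastic game and computing a strategy that meets a formal requirement, such as a bound on the probability of failure. A strategy fixes what to do in every state. It is of little help when, at runtime, the chosen action turns out to be unavailable.

Dr\"ager et al.~\cite{DFK15} address this by synthesising \emph{multi-strategies}, which offer a set of actions in each state. The requirement has to hold however the choice within these sets is made. Disallowing an action costs a \emph{penalty}, and the aim is to keep down either the sum of the penalties over all states (\emph{static} penalties) or their worst-case expected sum along a run (\emph{dynamic} penalties). For deterministic multi-strategies, they prove that the problem is NP-complete and solve it by mixed integer linear programming (MILP).

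Drawing the offered set at random can give strictly smaller penalties, but this case is less well understood. The results of~\cite{DFK15} leave three gaps. The decision problem is NP-hard, at least as hard as square-root-sum, and in PSPACE. The existence of optimal multi-strategies for dynamic penalties is stated as an open question. And the approximation scheme, which restricts probabilities to multiples of $1/M$, comes with a bound on the granularity $M$ only for static penalties.

In this paper, we close all three. Our main result (Theorem~\ref{thm:main}) is that randomised permissive controller synthesis is \emph{complete for $\ER$}, the class of problems reducible to solving polynomial inequalities over the reals. So, unless $\mathrm{NP}=\ER$, the problem has no exact MILP encoding computable in polynomial time. Hardness needs no environment player, no cycles, no large numbers and no differences between penalties. It needs only three decisions on each path, and we classify the cases with fewer (Theorem~\ref{thm:depth}).

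Next, we give a five-state MDP in which the optimal dynamic penalty is not attained (Theorem~\ref{thm:noopt}), and show that such an example needs both cycles and a lower-bound property (Theorem~\ref{thm:opt}). Lastly, we show that the granularity required for dynamic penalties is doubly exponential in the worst case (Theorems~\ref{thm:granlow} and~\ref{thm:granup}).

\subsection{Related Work}

The closest work is~\cite{DFK15}, whose definitions we use unchanged. The PSPACE bound sketched there already passes through an existential formula over the reals, so the new part of Theorem~\ref{thm:main} is hardness. Permissive strategies for non-stochastic games go back to~\cite{BJW02}, and penalties to~\cite{BDMR09,BMOU11}. More recent work treats interval MDPs by MILP~\cite{HPF25} and gives permissive certificates for stochastic parity games~\cite{BCC26}. We know of no improvement to the bounds of~\cite{DFK15} that is specific to the randomised problem. The general inclusion $\ER\subseteq\mathrm{PSPACE}$~\cite{Can88} has been improved to the counting hierarchy in two recent preprints~\cite{Mei26,OAI26}. That bound transfers to our problem, but we do not rely on it.

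$\ER$-completeness is known for parametric Markov models~\cite{JKPW21}, where a parameter can be used in many states, and for stationary equilibria of multi-player stochastic games~\cite{HS20}, where each player contributes constraints. Here, each probability belongs to one state and there are only two constraints. We reduce from the problem ETR-INV of Abrahamsen, Adamaszek and Miltzow~\cite{AAM22}, using the exact penalty method familiar from nonlinear programming. On the way, we show that minimising a sum of ratios of affine functions over the unit cube is $\ER$-hard. NP-hardness of sum-of-ratios problems is known~\cite{FJ01}.

Our NP upper bound guesses faces of polytopes, in the spirit of Vavasis's proof that quadratic programming is in NP~\cite{Vav90}. Replacing ``arbitrarily small'' by ``doubly exponentially small'' is a standard device, see~\cite{BC09}. The need for doubly exponentially small probabilities is a known phenomenon in \emph{concurrent} reachability games~\cite{HKM09}; our games are turn-based.

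\section{Preliminaries}\label{sec:prelims}

We write distributions as convex combinations of their outcomes and $\supp(d)$ for the support of $d$. For a real $e$, we put $e^+=\max(e,0)$ and $e^-=\max(-e,0)$.

\subsection{Stochastic Games}

A \emph{stochastic game} $\G=\langle S_\Diamond,S_\Box,\sinit,A,\delta\rangle$ has a finite set $S$ of states, split into controller states $S_\Diamond$ and environment states $S_\Box$, and an initial state $\sinit$. Each state $s$ has a non-empty finite set $A(s)\subseteq A$ of actions, and each $a\in A(s)$ has a rational successor distribution $\delta(s,a)$. By an \emph{MDP} we mean a game with $S_\Box=\emptyset$. For a function $x$ on states, let $\delta x(s,a)=\sum_t\delta(s,a)(t)\,x(t)$.

A \emph{sink} is a state with one action, which loops with probability $1$. The symbols $\top$ and $\bot$ always denote sinks. A \emph{decision state} is a state with at least two actions. A game is \emph{acyclic} if its only cycles are the loops at sinks. Its \emph{depth} is then the largest number of decision states on a path.

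\subsection{Properties and Rewards}

A \emph{reward structure} $r$ assigns non-negative rationals to state-action pairs. As in~\cite{DFK15}, the maximal expected total reward is assumed finite from every state. A \emph{property} $\phi$ is either $\mathtt{R}^r_{\bowtie b}[\,\mathtt{C}\,]$, which bounds the expected total reward, or $\reach{\bowtie b}{g}$, which bounds the probability of reaching a set $g$. Here $b$ is rational and $\bowtie$ is $\geq$ (a \emph{lower bound}) or $\leq$ (an \emph{upper bound}).

We treat reachability as a reward property, by letting every action of a state in $g$ earn $1$ and lead to a fresh sink. This modified game is used only to evaluate $\phi$; penalties are evaluated in $\G$.

\subsection{Multi-Strategies and Penalties}

A (memoryless, randomised) \emph{multi-strategy} $\theta$ assigns to each $s\in S_\Diamond$ a distribution $\theta(s)$ on non-empty subsets of $A(s)$. For $s\in S_\Box$ we set $\theta(s)(A(s))=1$. A \emph{resolution} picks, for each $s$ and each non-empty $B\subseteq A(s)$, a distribution on $B$. Together with $\theta$ it induces a Markov chain: in $s$, a set $B$ is drawn from $\theta(s)$, and then an action from $B$. Resolutions describe exactly the pairs of a compliant controller strategy and an environment strategy in~\cite{DFK15}. We call $\theta$ \emph{sound} if $\phi$ holds under every resolution.

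A \emph{penalty function} $\psi$ assigns non-negative rationals to the actions of controller states. We speak of \emph{unit penalties} if $\psi\equiv1$. The \emph{local penalty} is
\[
\ell^\theta(s)=\sum\nolimits_B\theta(s)(B)\,\psi_s(B),\qquad\text{where}\quad \psi_s(B)=\sum\nolimits_{a\in A(s)\setminus B}\psi(s,a).
\]
The \emph{static penalty} of $\theta$ is $\sum_s\ell^\theta(s)$. The \emph{dynamic penalty} is the supremum, over resolutions, of the expected sum of $\ell^\theta$ along a run from $\sinit$. We write $\pen(\theta)$ for the one in use, and $\pen^*$ for its infimum over sound multi-strategies. A sound $\theta$ with $\pen(\theta)=\pen^*$ is \emph{optimally permissive}.

\begin{defi}[Randomised permissive controller synthesis]
Given $\G$, $\phi$, $\psi$ and a rational $c$, decide whether some sound multi-strategy $\theta$ has $\pen(\theta)\le c$.
\end{defi}

Let $\worst$ mean $\min$ for lower bounds and $\max$ for upper bounds, and define
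\begin{align*}
V_\theta(x)(s)&=\sum\nolimits_B\theta(s)(B)\,\worst_{a\in B}\big(r(s,a)+\delta x(s,a)\big),\\
U_\theta(z)(s)&=\sum\nolimits_B\theta(s)(B)\,\big(\psi_s(B)+\max_{a\in B}\delta z(s,a)\big).
\end{align*}
Resolutions are the memoryless strategies of a finite MDP, so standard results apply~\cite[Chapter~7]{Put94}. The worst-case reward $\val^\theta(s)$ and the dynamic penalty $z^\theta(s)$ from $s$ are the least fixed points of $V_\theta$ and $U_\theta$ in $[0,\infty]^S$. They are the limits of the increasing iterates starting from $0$, and each is attained by a deterministic resolution. Thus $\theta$ is sound if and only if $\val^\theta(\sinit)\bowtie b$.

\subsection{The Existential Theory of the Reals}

The class $\ER$ consists of the problems that reduce in polynomial time to the truth of existential sentences over $(\Rset,+,\cdot,\le)$. Equivalently, their yes-instances have certificates, made of polynomially many bits and real numbers, that a real RAM verifies in polynomial time~\cite{EHM20}. We use two further results.

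\begin{fact}[\cite{AAM22}]\label{fact:inv}
The following problem, \emph{ETR-INV}, is $\ER$-complete: given equations of the forms $x=1$, $x+y=z$ and $xy=1$, decide whether they have a common solution with all variables in $[\frac12,2]$.
\end{fact}

\begin{fact}[{\cite[Theorem~14.16]{BPR06}} and Cauchy's root bound]\label{fact:qe}
Let $\Psi(y)$ be an existential formula with one free variable and $k\ge1$ bound variables. Suppose it has at most $L$ polynomials, of degree at most two and with integer coefficients of at most $L$ bits. Then every non-zero boundary point of $\{y\mid\Psi(y)\}$ has absolute value between $2^{-L2^{O(k)}}$ and $2^{L2^{O(k)}}$.
\end{fact}

\section{Randomised Permissive Controller Synthesis}\label{sec:main}

We first consider whether optimal multi-strategies exist and then turn to complexity. The longer proofs are in the appendix.

\subsection{Optimality}

For static penalties, \cite{DFK15} shows that the infimum $\pen^*$ can be missed: a loop may be disallowed with a probability that tends to $0$. That example does not carry over to dynamic penalties, since the small penalty is then paid proportionally more often. We use a loop with two entrances instead.

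\begin{thm}\label{thm:noopt}
For \emph{dynamic} penalties, there is an MDP with five states and only Dirac transitions that has sound multi-strategies but no optimally permissive one.
\end{thm}

\begin{proof}
The states are $\sinit,s,t,\top,\bot$. State $\sinit$ has two actions, leading to $s$ and to $t$, each with penalty $1$. In $s$, action $\stay$ leads to $t$ and $\exit$ leads to $\top$. In $t$, action $\stay$ leads to $s$ and $\exit$ leads to $\bot$. We put $\psi(s,\stay)=1$, all remaining penalties are $0$, and $\phi=\reach{\ge1/2}{\top}$.

Let $\theta$ be sound and $p=\theta(s)(\{\exit\})$. Resolve the choices by staying in $s$ and exiting in $t$ whenever this is allowed, and let $x_s,x_t$ be the resulting probabilities of reaching $\top$. Then $x_s-x_t=p(1-x_t)$. Each visit to $s$ costs $p$ and leads to $\top$ with probability $p$, so the expected penalties from $s$ and $t$ are also $x_s$ and $x_t$.

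Let $\gamma_s$ and $\gamma_t$ be the probabilities that $\theta(\sinit)$ allows only the move to $s$ and only the move to $t$, and let $\gamma=\gamma_s+\gamma_t$. Preferring $t$ in $\sinit$ shows that $v=\gamma_sx_s+(1-\gamma_s)x_t\ge\frac12$, and in particular $p>0$. Preferring $s$ shows that
\[
\pen(\theta)\ \ge\ \gamma+\gamma_tx_t+(1-\gamma_t)x_s\ =\ v+\gamma+(1-\gamma)\,p\,(1-x_t).
\]
If $\gamma>0$ or $x_t<1$, the right-hand side exceeds $v$. Otherwise $v=1$. Hence $\pen(\theta)>\frac12$.

Conversely, take $p\in(0,1)$. Allow both actions in $\sinit$. Allow only $\exit$ with probability $p$ in $s$ and with probability $p/(1+p)$ in $t$, and only $\stay$ otherwise. Then $x_t=\frac12$ and $x_s=(1+p)/2$. This multi-strategy is sound and has penalty $(1+p)/2$, so $\pen^*=\frac12$.
\end{proof}

\begin{thm}\label{thm:opt}
Suppose that $\phi$ is an upper bound or that $\G$ is acyclic. If a sound multi-strategy exists, then so does an optimally permissive one, for both \emph{static} and \emph{dynamic} penalties.
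\end{thm}

\begin{proof}
The multi-strategies form a compact set. The iterates of $V_\theta$ and $U_\theta$ from $0$ are continuous in $\theta$, so $\val^\theta(\sinit)$ and $z^\theta(\sinit)$ are lower semicontinuous. In an acyclic game the iterates stabilise after $|S|+1$ steps, so these functions are continuous. In both cases the sound multi-strategies form a closed set, on which the lower semicontinuous function $\pen$ has a minimum.
\end{proof}

\subsection{Complexity}

We can now state the main result.

\begin{thm}\label{thm:main}
For both \emph{static} and \emph{dynamic} penalties, and for each of the four forms of property, randomised permissive controller synthesis is $\ER$-complete. It remains $\ER$-hard for acyclic MDPs of depth three with at most two actions per state, unit penalties and all numbers written in unary. The same holds for the problem of deciding whether $\pen^*\le c$.
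\end{thm}

The obstacle to a reduction is that the probability chosen in one state cannot be reused in another, so there is no direct way to write down a product of two given variables. What the model does offer is division. Suppose that a state has one action leading to value $K$ and one leading to $\bot$. To secure value $L\le K$ there, the second action must be disallowed with probability $L/K$, at a cost of $L/K$. The total penalty is thus a sum of ratios of affine functions.

We find five such ratios whose sum is a positive function times $(xy-1)^2$. This turns an ETR-INV instance into a sum of ratios that reaches a known lower bound exactly at the solutions. A further layer of decisions enforces the linear relations between the values, and is weighted so that breaking a relation never saves penalty. See Appx.~\ref{appx:hard} for the reduction and Appx.~\ref{appx:upper} for membership.

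The reduction also shows that exact solutions can involve any algebraic number.

\begin{cor}\label{cor:alg}
For each real algebraic number $\xi$ and each penalty type, there is a yes-instance such that the probabilities of every sound $\theta$ with $\pen(\theta)\le c$ generate a field containing $\xi$.
\end{cor}

\begin{proof}
By~\cite[Corollary~2]{AM19}, some satisfiable ETR-INV instance has no solution in any field that omits $\xi$. In Appx.~\ref{appx:hard}, a solution of the ETR-INV instance is recovered from any such $\theta$ by an affine map with rational coefficients.
\end{proof}

One action per state leaves nothing to decide, so two is the least possible number in Theorem~\ref{thm:main}. The depth is also the least possible, unless $\mathrm{NP}=\ER$.

\begin{thm}\label{thm:depth}
For both penalty types and each form of property, randomised permissive controller synthesis on acyclic games of depth at most $d$ is in P for $d=1$, NP-complete for $d=2$, and $\ER$-complete for every $d\ge3$. The lower bounds hold for MDPs with at most two actions per state and unit penalties.
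\end{thm}

At depth two, the reward and the penalty are affine in each of the two layers of probabilities. Once some discrete information is guessed, four real unknowns remain. See Appx.~\ref{appx:depth}.

\section{Approximating Randomised Multi-Strategies}\label{sec:approx}

A multi-strategy has \emph{granularity} $M$ if all its probabilities are multiples of $1/M$. The approximation scheme of~\cite[Section~4.3]{DFK15} searches among these, using about $\log_2M$ extra states for each controller state. For static penalties and additive error $\varepsilon$, it is shown there that $M=\lceil\sum_{s,a}\psi(s,a)/\varepsilon\rceil$ suffices. For dynamic penalties, only the existence of $M$ is shown. The next theorem implies that the number of extra states then has to be exponential in general.

\begin{thm}\label{thm:granlow}
For every $n\ge1$, there is a game with $4n+3$ states, a reachability property and \emph{dynamic} penalties in $\{0,1\}$ such that $\pen^*\le\frac12$, but every sound multi-strategy with penalty at most $\frac34$ uses a positive probability of at most $(3/4)^{2^n-2}$.
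\end{thm}

\begin{proof}
For $1\le k\le n$ there is an environment state $h_k$, and there are controller states $u_k,v_k,w_k$. In $h_k$, action $\mathit{quit}$ leads to $\frac12\top+\frac12\bot$ and action $\mathit{play}$ leads to $\frac13u_k+\frac13v_k+\frac13w_k$. In $u_k$, $v_k$ and $w_k$, action $\stay$ leads to $h_k$, and action $\exit$ leads to $v_k$, $\top$ and $\bot$, respectively. We put $\psi(u_k,\stay)=\psi(v_k,\stay)=1$, and the other penalties are $0$. The initial state belongs to the environment, which can move to any $h_k$ or, for any $k<n$, to $\frac12u_k+\frac12w_{k+1}$. The property is $\reach{\ge1/2}{\top}$.

Given $\theta$, let $\alpha_k,\beta_k,\gamma_k$ be the probabilities that only $\exit$ is allowed in $u_k,v_k,w_k$, and let $T_k=\beta_k(1+\alpha_k)$. Resolve the controller's choices by taking $\stay$ whenever it is allowed. A round that starts with $\mathit{play}$ in $h_k$ ends in $\top$ with probability $T_k/3$, in $\bot$ with probability $\gamma_k/3$, and otherwise in $h_k$. Its expected penalty is $(\alpha_k+T_k)/3$. So, if $T_k>0$, always playing from $h_k$ gives expected penalty
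\begin{equation}\label{eq:hub}
\frac{\alpha_k+T_k}{T_k+\gamma_k}.
\end{equation}
If the environment instead moves to $\frac12u_k+\frac12w_{k+1}$ and always quits, then $\top$ is reached with probability
\begin{equation}\label{eq:cmp}
\tfrac12+\tfrac14(\alpha_k\beta_k-\gamma_{k+1}).
\end{equation}

Let $\theta$ be sound with penalty at most $\frac34$. Then $T_k>0$, as otherwise always playing from $h_k$ avoids $\top$. By~\eqref{eq:hub}, $4\alpha_k+T_k\le3\gamma_k$, and so $\gamma_k>0$. By~\eqref{eq:cmp} and the inequality of arithmetic and geometric means,
\[
\gamma_{k+1}\le\alpha_k\beta_k\le\alpha_kT_k\le\tfrac1{16}(4\alpha_k+T_k)^2\le\tfrac9{16}\gamma_k^2 .
\]
Since $\gamma_1\le1$, induction gives $0<\gamma_n\le(3/4)^{2^n-2}$.

It remains to bound $\pen^*$. For $\eta\in(0,1)$, let $\theta$ use only singleton sets, with
\[
\gamma_1=\eta,\qquad\alpha_k=\eta\gamma_k,\qquad\beta_k=\gamma_k/(1+\alpha_k),\qquad\gamma_{k+1}=\alpha_k\beta_k .
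\]
Then $T_k=\gamma_k>0$. From each $h_k$, a sink is reached almost surely, and the two sinks are equally likely whatever the environment does. With~\eqref{eq:cmp}, this shows that $\theta$ is sound. Quitting can only reduce the penalty, so $z^\theta(h_k)=(1+\eta)/2$ by~\eqref{eq:hub}. The expected penalty before the first visit to some $h_k$ is at most $2\eta$. Letting $\eta\to0$ gives $\pen^*\le\frac12$.
\end{proof}

This doubly exponential behaviour is the worst that can occur.

\begin{thm}\label{thm:granup}
There is a polynomial $q$ with the following property. Let $N$ be the encoding length of $\G$, $\phi$, $\psi$ and a rational $\varepsilon>0$, and suppose that the optimal \emph{dynamic} penalty $\pen^*$ is finite. For every integer $M\ge2^{2^{q(N)}}$, some sound multi-strategy of granularity $M$ has penalty at most $\pen^*+\varepsilon$.
\end{thm}

We first find a nearly optimal multi-strategy whose positive probabilities are not too small, and then round in the direction that preserves soundness. See Appx.~\ref{appx:gran}.

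\section{Conclusions}

Randomised permissive controller synthesis is $\ER$-complete in all its variants, and on acyclic models it becomes so at the third decision on a path. For dynamic penalties, the optimum need not be attained, and approaching it can take doubly exponentially small probabilities.

Like~\cite{DFK15}, we have considered only memoryless multi-strategies. Our reduction relies on this, since different paths must meet the same choice in a shared state, and it does not settle the history-dependent case. We also leave open the exact complexity of approximating the optimal dynamic penalty in games with cycles. Theorem~\ref{thm:granlow} shows that one cannot simply guess a nearly optimal multi-strategy written in binary.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main} ($\ER$-hardness)}\label{appx:hard}

Fix an ETR-INV instance $\Phi$ with $n$ variables and at least one equation. We begin by rewriting it as a sum of ratios.

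\begin{lem}\label{lem:ratios}
One can compute in polynomial time affine functions $L_1,K_1,\dots,L_m,K_m$ of $t\in[0,1]^n$, with coefficients in $2^{-12}\mathbb{Z}$, such that on $[0,1]^n$:
\begin{enumerate}
\item $0\le L_k\le K_k$ and $\frac1{16}\le K_k\le1$ for all $k$;
\item $\sum_kL_k(t)/K_k(t)\ge m/2$, with equality if and only if $(\frac12+\frac32t_i)_{i\le n}$ solves $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace each equation $x=1$ by $x\cdot x=1$. For an equation $x+y=z$, take the two fractions on the left of
\begin{equation}\label{eq:add}
\frac{x+y-z}{z}+\frac{z-x-y}{x+y}=\frac{(x+y-z)^2}{z(x+y)} .
\end{equation}
For an equation $xy=1$, take the five fractions on the left of
\begin{equation}\label{eq:inv}
\frac{3(9y-x)}{3-x}+\frac{3(9y-x)}{3+x}+\frac{9y-x}{3y-1}+\frac{x-9y}{3y+1}+\frac{-2(x+9y)}{1}
=\frac{18(x+9y)(xy-1)^2}{(9-x^2)(9y^2-1)} .
\end{equation}
To check~\eqref{eq:inv}, let $\Delta=(9-x^2)(9y^2-1)$. The first four fractions add up to
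\[
(9y-x)\Big(\frac{18}{9-x^2}+\frac{2}{9y^2-1}\Big)=\frac{2(x+9y)(9y-x)^2}{\Delta},
\]
and $(9y-x)^2-\Delta=9(xy-1)^2$.

On $[\frac12,2]^n$, the right-hand sides of~\eqref{eq:add} and~\eqref{eq:inv} are non-negative and vanish exactly when their equations hold. Let $N_k/D_k$, for $1\le k\le m$, be all the fractions taken. On this box, $|N_k|\le64$ and $\frac12\le D_k\le8$, and hence $|N_k|\le128D_k$. Substitute $\frac12+\frac32t_i$ for the $i$th variable, and put $K_k=D_k/8$ and $L_k=(N_k+128D_k)/2048$. Then item~1 holds, and $L_k/K_k=\frac12+N_k/(256D_k)$ gives item~2.
\end{proof}

\startpara{The MDP}
Besides $\sinit$, $\top$ and $\bot$, the MDP has three layers of decision states, each with the actions $\go$ and $\halt$.

The bottom layer consists of the \emph{literal states} $u_i$ and $\bar u_i$, for $1\le i\le n$. In these, $\go$ leads to $\top$ and $\halt$ leads to $\bot$. They will have the values $t_i$ and $1-t_i$. An affine function $f\colon[0,1]^n\to[0,1]$, in which $t_i$ has coefficient $f_i$, can be written as
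\[
f(t)=\min f+\sum\nolimits_i\big(f_i^+t_i+f_i^-(1-t_i)\big),\qquad\text{with}\quad\min f+\sum\nolimits_i|f_i|=\max f\le1 .
\]
We represent it by the distribution
\[
\langle f\rangle=(\min f)\,\top+\sum\nolimits_i\big(f_i^+u_i+f_i^-\bar u_i\big)+(1-\max f)\,\bot .
\]

The middle layer consists of the \emph{ratio states} $q_k$, for $1\le k\le m$. In $q_k$, action $\go$ leads to $\langle K_k\rangle$ and $\halt$ leads to $\bot$.

The top layer consists of \emph{tests}. A test $\tau$ has a distribution $d_\tau$, a threshold $b_\tau$ and a weight $w_\tau$. With $\kappa=\frac1{32}$, its action $\go$ leads to $\kappa d_\tau+(1-\kappa)\bot$, and $\halt$ leads to $\kappa b_\tau\top+(1-\kappa b_\tau)\bot$. The tests are:
\[
\begin{array}{l|c|c|c}
 & d_\tau & b_\tau & w_\tau\\ \hline
\text{a ratio test for each }k & \frac12q_k+\frac12\langle1-L_k\rangle & \frac12 & 1\\[2pt]
\text{a complement test for each }i & \frac12u_i+\frac12\bar u_i & \frac12 & 32m\\[2pt]
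\text{a padding test for each literal state }u & u & 0 & (3m-a_u)/2
\end{array}
\]
Here $a_u=\sum_k\big(\langle K_k\rangle(u)+\langle1-L_k\rangle(u)\big)\le2m$. The only action of $\sinit$ leads to each test $\tau$ with probability $w_\tau/W$, where $W=\sum_\tau w_\tau$. The MDP is acyclic and has depth three.

Let $\omega(s)$ be the probability of visiting the decision state $s$ when $\go$ is always taken. Then
\begin{equation}\label{eq:omega}
\omega(\tau)=\frac{w_\tau}{W},\qquad\omega(q_k)=\frac{\kappa}{2W},\qquad
\omega(u)=\frac{\kappa}{W}\Big(\frac{a_u}2+16m+\frac{3m-a_u}2\Big)=35m\cdot\frac{\kappa}{2W}
\end{equation}
for every literal state $u$. The padding tests serve only to make $\omega(u)$ independent of $u$. We take $\phi=\reach{\ge b}{\top}$ and the thresholds
\[
b=\kappa\sum\nolimits_\tau\omega(\tau)b_\tau,\qquad c=\frac{\kappa}{2W}\Big(\frac m2+35mn\Big).
\]

\startpara{The penalties}
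We treat two cases together: dynamic unit penalties, and static penalties with $\psi(s,a)=\omega(s)$ at decision states. For a multi-strategy $\theta$, write $\alpha_s=\theta(s)(\{\go\})$ and $\beta_s=\theta(s)(\{\halt\})$, and let
\[
\Lambda(\theta)=\frac12\sum_{\tau\text{ a test}}\omega(\tau)(\alpha_\tau+\beta_\tau)+\sum_{s\text{ a ratio or literal state}}\omega(s)\,\alpha_s .
\]

\begin{lem}\label{lem:pen}
In both cases, $\pen(\theta)\ge\Lambda(\theta)$. Equality holds if $\beta_s=0$ for all $s$ and $\alpha_\tau=0$ for all tests $\tau$.
\end{lem}

\begin{proof}
The static penalty is $\sum_s\omega(s)(\alpha_s+\beta_s)$, so that case is clear. In the dynamic case, let $\zeta_s=\delta z^\theta(s,\go)$. As $\halt$ leads only to sinks,
\[
z^\theta(s)=\alpha_s+\beta_s+(1-\beta_s)\zeta_s=\alpha_s+\beta_s(1-\zeta_s)+\zeta_s .
\]
Unfolding the last term from $\sinit$ downwards gives $\pen(\theta)=\sum_s\omega(s)\big(\alpha_s+\beta_s(1-\zeta_s)\big)$. Local penalties are at most $1$. Hence $\zeta_s=0$ at literal states, $\zeta_s\le1$ at ratio states, and $\zeta_s\le2\kappa\le\frac12$ at tests. Both claims follow.
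\end{proof}

\startpara{The values}
Write $\val$ for $\val^\theta$, extended linearly to distributions, and let $g_\tau=\val(d_\tau)\in[0,1]$. For a literal state $u$, a ratio state $q_k$ and a test $\tau$, we have
\begin{gather}
\val(u)=\alpha_u,\qquad\val(q_k)=\alpha_{q_k}\val(\langle K_k\rangle),\notag\\
\val(\tau)=\kappa\big(\alpha_\tau g_\tau+\beta_\tau b_\tau+(1-\alpha_\tau-\beta_\tau)\min(g_\tau,b_\tau)\big).\label{eq:test}
\end{gather}

\startpara{From a solution to a multi-strategy}
Let $t$ correspond to a solution of $\Phi$. Put $\alpha_{u_i}=t_i$, $\alpha_{\bar u_i}=1-t_i$ and $\alpha_{q_k}=L_k(t)/K_k(t)$, and set every other $\alpha_s$ and every $\beta_s$ to $0$. Then $\val(\langle f\rangle)=f(t)$, so $g_\tau=\frac12$ for all ratio and complement tests. Hence $\val(\tau)=\kappa b_\tau$ for every test, and $\theta$ is sound. By Lemmas~\ref{lem:ratios} and~\ref{lem:pen} and by~\eqref{eq:omega}, $\pen(\theta)=\Lambda(\theta)=c$.

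\startpara{From a multi-strategy to a solution}
Let $\theta$ be sound with $\pen(\theta)\le c$. Define
\[
t_i=\alpha_{u_i},\qquad e_i=\alpha_{u_i}+\alpha_{\bar u_i}-1,\qquad E_+=\sum\nolimits_ie_i^+,\qquad E_-=\sum\nolimits_ie_i^- .
\]
Call $v_\tau=(b_\tau-g_\tau)^+$ the \emph{violation} of test $\tau$, and write $v_k$ for that of the $k$th ratio test. The $i$th complement test has violation $e_i^-/2$, and padding tests have violation $0$. By~\eqref{eq:test}, $\val(\tau)\le\kappa(b_\tau-v_\tau+\alpha_\tau+\beta_\tau)$. Soundness therefore implies
\begin{equation}\label{eq:viol}
\sum\nolimits_\tau w_\tau(\alpha_\tau+\beta_\tau)\ \ge\ \sum\nolimits_\tau w_\tau v_\tau\ =\ \sum\nolimits_kv_k+16mE_- .
\end{equation}
Next, $\val(\langle f\rangle)=f(t)+\sum_if_i^-e_i\le f(t)+E_+$. For the $k$th ratio test $\tau$, this gives
\[
1-2v_k\ \le\ 2g_\tau\ \le\ \alpha_{q_k}K_k(t)+1-L_k(t)+2E_+ .
\]
Since $K_k(t)\ge\frac1{16}$, we obtain
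\begin{equation}\label{eq:q}
\alpha_{q_k}\ \ge\ L_k(t)/K_k(t)-32(E_++v_k).
\end{equation}
Combining~\eqref{eq:omega}, \eqref{eq:viol} and~\eqref{eq:q},
\begin{align*}
\frac{2W}{\kappa}\Lambda(\theta)
&=32\sum\nolimits_\tau w_\tau(\alpha_\tau+\beta_\tau)+\sum\nolimits_k\alpha_{q_k}+35m(n+E_+-E_-)\\
&\ge\sum\nolimits_k\frac{L_k(t)}{K_k(t)}+35mn+(35-32)mE_++(512-35)mE_- .
\end{align*}
As $\Lambda(\theta)\le\pen(\theta)\le c$, it follows that $\sum_kL_k(t)/K_k(t)\le m/2$. By Lemma~\ref{lem:ratios}, $t$ corresponds to a solution of $\Phi$.

\startpara{Static unit penalties}
For each decision state $s$, the number $n_s=2^{13}W\omega(s)$ is a positive integer of size $O(m)$. Replace $s$ by $n_s$ copies, and spread each transition into $s$ uniformly over them. Given a multi-strategy $\theta'$ for the new MDP, let $\theta(s)$ be the average of $\theta'$ over the copies of $s$. Every $\theta$ arises in this way.

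The copies of $s$ have the same successor distributions, and $V_\theta(x)(s)$ is linear in $\theta(s)$. By induction from the sinks, $\val^\theta(s)$ is the average value of the copies of $s$. So $\theta'$ is sound if and only if $\theta$ is. The static unit penalty of $\theta'$ is $\sum_sn_s(\alpha_s+\beta_s)$, which is $2^{13}W$ times the static penalty of $\theta$ considered above. It therefore suffices to replace $c$ by $2^{13}Wc$.

In both MDPs, all numerators and denominators are polynomial in $m$ and $n$, so they can be written in unary.

\startpara{The other properties}
Every run ends in $\top$ or $\bot$, so $\phi$ is equivalent to $\reach{\le1-b}{\bot}$. Either form becomes a reward property if each action of a non-sink state earns its probability of entering the target sink. Finally, the MDPs are acyclic, so by Theorem~\ref{thm:opt} an instance is positive if and only if $\pen^*\le c$.\qed

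\subsection{Proof of Theorem~\ref{thm:main} (Upper Bounds)}\label{appx:upper}

We follow the idea sketched in~\cite{DFK15}, and give the details because the later proofs use them.

Let $R_\theta$ be the set of states reachable from $\sinit$ under some resolution. Let $Z_\theta$ be the largest set $Z$ such that, for all $s\in Z$, each $B\in\supp(\theta(s))$ contains an action $a$ with $r(s,a)=0$ and $\supp(\delta(s,a))\subseteq Z$. Both sets depend only on the supports of $\theta$ and can be computed from them in polynomial time.

\begin{lem}\label{lem:cert}
Let $\theta$ be a multi-strategy and $c$ a real number.
\begin{enumerate}
\item For a lower bound, $\theta$ is sound if and only if some $x\in\Rset_{\ge0}^S$ satisfies $x(\sinit)\ge b$, $x\le V_\theta(x)$, and $x=0$ on $Z_\theta$.
\item For an upper bound, $\theta$ is sound if and only if some $x\in\Rset_{\ge0}^S$ satisfies $x(\sinit)\le b$ and $x\ge V_\theta(x)$.
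\item The dynamic penalty is at most $c$ if and only if some $z\in\Rset_{\ge0}^{R_\theta}$ satisfies $z(\sinit)\le c$ and $z\ge U_\theta(z)$ on $R_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For necessity, take $x=\val^\theta$ and $z=z^\theta$. The latter is finite on $R_\theta$ whenever it is finite at $\sinit$. Sufficiency in items~2 and~3 holds because $\val^\theta$ and $z^\theta$ are least fixed points (extend $z$ by $\infty$ outside $R_\theta$).

For sufficiency in item~1, fix a deterministic resolution. Iterating $x\le V_\theta(x)$ shows that $x(\sinit)$ is at most the expected reward of the first $k$ steps plus the expected value of $x$ after $k$ steps. Total rewards are finite, so a recurrent class of the induced chain earns no reward and is contained in $Z_\theta$. The second term therefore tends to $0$ as $k\to\infty$.
\end{proof}

We call such $x$ and $z$ \emph{certificates}. The next lemma is a weaker form of the two-set theorem of~\cite[Section~4.3]{DFK15}, with a short proof that covers both directions of $\bowtie$.

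\begin{lem}\label{lem:supp}
If $\theta$ is sound and $\pen(\theta)\le c<\infty$, then the same holds for some $\theta'$ with $|\supp(\theta'(s))|\le4$ for all $s$.
\end{lem}

\begin{proof}
Take certificates for $\theta$. The set $Z_\theta$ is obtained from $S$ by deleting states one at a time. A state $s$ is deleted when some $B_s\in\supp(\theta(s))$ contains no zero-reward action all of whose successors are still present.

For each state $s$, associate three numbers with every $B\in\supp(\theta(s))$. The first is $\worst_{a\in B}(r(s,a)+\delta x(s,a))$. The second is $\psi_s(B)$ in the static case. In the dynamic case it is $\psi_s(B)+\max_{a\in B}\delta z(s,a)$ if $s\in R_\theta$, and $0$ otherwise. The third is $1$ if $s\notin Z_\theta$ and $B=B_s$, and $0$ otherwise.

By Carath\'eodory's theorem in $\Rset^3$, some distribution $\theta'(s)$ on at most four of these sets gives the three numbers the same means as $\theta(s)$ does. Each $B_s$ stays in the support, so $Z_{\theta'}\subseteq Z_\theta$. Also $R_{\theta'}\subseteq R_\theta$. Hence the certificates remain valid for $\theta'$, and in the static case the penalty is unchanged.
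\end{proof}

A \emph{pattern} $\Pi$ specifies a support of size at most four for each state. For each set $B$ in a support, it also names an action of $B$ meant to attain the worst case in $V_\theta$, and one meant to attain the maximum in $U_\theta$. Let $\Psi_\Pi(c)$ state that there are positive probabilities on these supports, summing to $1$ in each state, and certificates as in Lemma~\ref{lem:cert} for which the named actions do attain the extrema. In the static case, the conditions on $z$ are replaced by the linear inequality $\sum_s\ell^\theta(s)\le c$.

The formula $\Psi_\Pi(c)$ is existential, has degree at most two, and is computable from $\Pi$ in polynomial time. By the two lemmas, an instance is positive if and only if $\Psi_\Pi(c)$ holds for some $\Pi$. A real RAM can verify a pattern and a satisfying assignment in polynomial time, so the problem is in $\ER$.

There are finitely many patterns, so $\pen^*\le c$ if and only if $\inf\{y\mid\Psi_\Pi(c+y)\}\le0$ for some $\Pi$. By Fact~\ref{fact:qe}, such an infimum, if positive, exceeds $\varepsilon_0=2^{-2^{p(N)}}$, where $p$ is a suitable polynomial and $N$ is the input length. Thus $\pen^*\le c$ if and only if $\Psi_\Pi(c+\varepsilon_0)$ holds for some $\Pi$. The verifier computes $\varepsilon_0$ by repeated squaring, so this problem is in $\ER$ too.\qed

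\subsection{Proof of Theorem~\ref{thm:depth} (Small Depth)}\label{appx:depth}

The case $d\ge3$ follows from Theorem~\ref{thm:main}.

\startpara{Depth one}
For each decision state $s$, neither the probability of reaching $s$ nor the value of any action of $s$ depends on $\theta$, and no penalty is incurred after $s$. Enlarging a set $B$ to all actions that are at least as good for $\phi$ as its worst one keeps the value and does not increase the penalty. So at most $|A(s)|$ sets are needed in $s$. The value and the penalty are linear in the probabilities of these sets, and the problem is a linear program.

\startpara{Depth two, membership in NP}
Call a decision state \emph{lower} if no other decision state is reachable from it, and \emph{upper} otherwise. Guess a pattern whose named actions attain the extrema for $\val^\theta$ and $z^\theta$. Let $y$ and $w$ be the vectors of probabilities on its sets at the lower and upper states, respectively, where we now allow zero entries.

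The value and the subsequent penalty of an action are constant at a lower state, and affine in $y$ at an upper state. So the requirement that the named actions attain the extrema, together with the simplex constraints, confines $y$ to a rational polytope $Y$. The vector $w$ ranges over a product of simplices $Y'$. On $Y\times Y'$, soundness and the penalty bound are two inequalities, each affine in $y$ for fixed $w$ and affine in $w$ for fixed $y$. All these constraints can be computed in polynomial time.

If a polytope has a point satisfying two affine inequalities, then it has such a point on a face of dimension at most two. Indeed, take a vertex of the set of these points. If it were in the relative interior of a face of dimension three or more, we could move it in both directions along a line on which both affine functions are constant, a contradiction.

Given a solution $(y,w)$, apply this observation to $w$ with $y$ fixed, and then to $y$ with the new $w$ fixed. The result is a solution on a product of two faces of dimension at most two. Guess the constraints that are tight on these faces, and parametrise their affine hulls by Gaussian elimination. What remains is a system of inequalities of degree at most two in at most four real variables. For a fixed number of variables, such systems are decidable in polynomial time~\cite[Chapter~13]{BPR06}.

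\startpara{Depth two, NP-hardness}
Both reductions use unit penalties and states $q_i,u_i$, for $1\le i\le n$, with actions $\go$ and $\halt$. Action $\halt$ always leads to $\bot$, and $\go$ leads from $u_i$ to $\top$. The property is a lower bound on reaching $\top$; the other forms follow as in Appx.~\ref{appx:hard}. We use $\alpha_s$ and $\beta_s$ as there.

For static penalties, we reduce from Balanced Complete Bipartite Subgraph~\cite{GJ79}. An instance is a bipartite graph $E\subseteq\{1,\dots,n\}^2$ and a number $1\le k\le n$, and the question is whether $E$ contains $K_{k,k}$. From $\sinit$, move to a uniformly chosen $q_i$. From $q_i$, action $\go$ leads to $u_j$ with probability $1/n$ for each $(i,j)\in E$, and otherwise to $\bot$. Take $b=k^2/n^2$ and $c=2k$. A sound multi-strategy with penalty at most $c$ satisfies
\[
k^2\le\sum_{(i,j)\in E}\alpha_{q_i}\alpha_{u_j}\le\Big(\sum_i\alpha_{q_i}\Big)\Big(\sum_j\alpha_{u_j}\Big)\le k^2 .
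\]
So both sums on the right equal $k$, and the sets $\{i\mid\alpha_{q_i}>0\}$ and $\{j\mid\alpha_{u_j}>0\}$ are completely joined. Each has at least $k$ elements. Conversely, disallowing $\halt$ exactly on the vertices of a $K_{k,k}$ is sound and costs $2k$.

For dynamic penalties, we reduce from Subset Sum, with positive integers $a_1,\dots,a_n$ of total $a$ and a target $T\le a$. From $\sinit$, move to $q_i$ with probability $a_i/a$, and let $\go$ lead from $q_i$ to $u_i$. Take $b=T/a$ and $c=2T/a$. Since $\alpha_{u_i}+\beta_{u_i}\le1$,
\[
z^\theta(q_i)=\alpha_{q_i}+\beta_{q_i}+(1-\beta_{q_i})(\alpha_{u_i}+\beta_{u_i})\ \ge\ \alpha_{q_i}+\alpha_{u_i}\ \ge\ 2\alpha_{q_i}\alpha_{u_i}=2\,\val^\theta(q_i).
\]
The last inequality is strict unless $\alpha_{q_i}=\alpha_{u_i}\in\{0,1\}$. So a sound multi-strategy with penalty at most $c$ selects a subset with sum exactly $T$. Conversely, given such a subset, disallow $\halt$ in $q_i$ and $u_i$ for its members $i$ and allow everything else.\qed

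\subsection{Proof of Theorem~\ref{thm:granup} (Sufficient Granularity)}\label{appx:gran}

The number $\pen^*$ equals $\inf\{c\mid\Psi_\Pi(c)\}$ for some pattern $\Pi$, so $\pen^*\le2^{2^{\poly(N)}}$ by Fact~\ref{fact:qe}. Let $c$ be the integer multiple of $\varepsilon/2$ with $\pen^*<c\le\pen^*+\varepsilon/2$. It has $2^{\poly(N)}$ bits, and $\Psi_\Pi(c)$ holds.

Consider the set of $y>0$ for which $\Psi_\Pi(c)$ has a solution with all its probabilities at least $y$. This is a non-empty bounded interval with left endpoint $0$. Applying Fact~\ref{fact:qe} to its right endpoint, we obtain a sound $\theta$, with a certificate $x$ and penalty at most $c$, whose supports have size at most four and whose positive probabilities are at least some $\mu=2^{-2^{\poly(N)}}$.

Let $M\ge2/\mu$. In each state $s$, pick a set $B^*\in\supp(\theta(s))$ for which $\worst_{a\in B^*}(r(s,a)+\delta x(s,a))$ is largest (for a lower bound) or smallest (for an upper bound). Round the probabilities of the other sets down to multiples of $1/M$, and give the surplus to $B^*$. The resulting $\theta'$ has granularity $M$ and the same supports as $\theta$. Its positive probabilities are at least $\mu/2$, and $\|\theta'(s)-\theta(s)\|_1\le6/M$. By the choice of $B^*$, the vector $x$ is still a certificate, so $\theta'$ is sound.

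To compare penalties, fix a deterministic resolution. It induces chains with the same graph under $\theta$ and $\theta'$. The recurrent states reachable from $\sinit$ have local penalty $0$ under $\theta$, because $\pen(\theta)$ is finite. The same holds under $\theta'$, because the supports agree.

Restrict both chains to the reachable transient states. Write $P,P'$ for their transition matrices, $\ell,\ell'$ for the local penalties and $z,z'$ for the expected total penalties. Let $p$ be the least positive probability in $\delta$, and let $\hat\psi=\max_s\sum_a\psi(s,a)$. From any state, each chain leaves the transient states within $|S|$ steps with probability at least $(\mu p/2)^{|S|}$. Hence, in the maximum norm, $(I-P)^{-1}$ and $(I-P')^{-1}$ are bounded by $T=|S|\,(2/(\mu p))^{|S|}$, and $\|z\|\le T\hat\psi$. The identity
\[
z'-z=(I-P')^{-1}\big(\ell'-\ell+(P'-P)z\big)
\]
now gives $\|z'-z\|\le6\hat\psi\,T(1+T)/M$. This is at most $\varepsilon/2$ once $M\ge2^{2^{q(N)}}$, for a suitable polynomial $q$. The bound holds for every deterministic resolution, so $\pen(\theta')\le c+\varepsilon/2\le\pen^*+\varepsilon$.\qed

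\end{document}
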